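\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{subproof}{\par\noindent {\it Subproof}.\ }{\hfill$\lozenge$\par\vspace{11pt}}

\title{Arborescences in digraphs with large chromatic number\\ and subexponential degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burr conjectured in 1980 that chromatic number $2k-2$ forces a digraph to contain every oriented tree of order $k$. The best bound in the literature is $O(k\log k)$, even for arborescences. We prove that chromatic number $(2+o(1))k$ forces every arborescence of order $k$ in all digraphs of maximum degree at most $\exp(k^{1/9})$. The constant $2$ is best possible. The result extends to oriented trees whose paths have few blocks. Its main ingredient is a rooted version of the Gallai--Hasse--Roy--Vitaver theorem.
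\end{abstract}

\section{Introduction}

The chromatic number $\chi(D)$ and the maximum degree of a digraph $D$ are those of its underlying graph. Two classical theorems relate the chromatic number to the directions of the arcs.

\begin{theorem}[Gallai~\cite{Gal68}, Hasse~\cite{Has64}, Roy~\cite{Roy67}, Vitaver~\cite{Vit62}]\label{thm:gr}
Every digraph $D$ has a directed path on $\chi(D)$ vertices.
\end{theorem}

\begin{theorem}[Bondy~\cite{Bon76}]\label{thm:bondy}
Every strong digraph $D$ on at least two vertices has a directed cycle of length at least $\chi(D)$.
\end{theorem}

Cohen, Havet, Lochet and Lopes~\cite{CHLL} extended Theorem~\ref{thm:bondy} to subdivisions of certain bispindles. Their starting point is the question of what else a large chromatic number forces. A connected digraph that is forced as a subdigraph must be an oriented tree, because graphs can have both large girth and large chromatic number~\cite{Erd59}. For trees, the central problem is the following.

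\begin{conjecture}[Burr~\cite{Burr80}]\label{conj:burr}
For $k\ge2$, every digraph with chromatic number at least $2k-2$ contains every oriented tree of order $k$.
\end{conjecture}

This would be tight, as a regular tournament of order $2k-3$ contains no out-star of order $k$. Burr proved the statement with $(k-1)^2$ in place of $2k-2$. The bound was lowered to $k^2/2-k/2+1$ by Addario-Berry et al.~\cite{AHS}, to $O(k^{3/2})$ by Bessy, Gon\c{c}alves and Reinald~\cite{BGR}, and recently to $O(k\log k)$.

\begin{theorem}[Fan, Lu and Chen~\cite{FLC}]\label{thm:flc}
For $k\geq 2$, every digraph with chromatic number at least $31\log_2(k!)$ contains every oriented tree of order $k$.
\end{theorem}

More is known when the tree is restricted. The \emph{blocks} of an oriented path are its maximal directed subpaths. Conjecture~\ref{conj:burr} holds for paths with two blocks~\cite{AHT} or three blocks~\cite{BGR}, and for antidirected trees (see~\cite{FLC}). For paths with $b$ blocks, chromatic number $(b+3)k/2$ suffices~\cite{BGR}. An \emph{arborescence} is a rooted tree whose arcs all point away from the root, or all towards it. For large arborescences, the literature gives nothing better than Theorem~\ref{thm:flc}.

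One may instead restrict the host digraph. For tournaments, Conjecture~\ref{conj:burr} becomes Sumner's conjecture. It was proved for arborescences by Havet and Thomass\'e~\cite{HT}, and for all large trees by K\"uhn, Mycroft and Osthus~\cite{KMO}. For an arbitrary digraph $D$ on $n$ vertices, Naia~\cite{Naia} showed that $D$ contains every oriented tree of order $\lfloor\chi(D)/\log_2 n\rfloor$. Lu and Chen~\cite{LC} showed that if $D$ omits an oriented tree of order $k$, then it has a stable set of size at least $n/(24k)$.

We obtain the constant $2$ of Conjecture~\ref{conj:burr} for all arborescences. The only assumption on the host is a bound on its degrees, which may be exponential in a power of $k$.

\begin{theorem}\label{thm:arbo}
For every $\varepsilon>0$ and all sufficiently large $k$, every digraph with chromatic number at least $(2+\varepsilon)k$ and maximum degree at most $\exp(k^{1/9})$ contains every arborescence of order $k$.
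\end{theorem}

Regular tournaments and out-stars show that the constant $2$ cannot be lowered. A path in an arborescence has at most two blocks, so Theorem~\ref{thm:arbo} is a special case of our main result.

\begin{theorem}\label{thm:main}
Let $0<\varepsilon\le1$, and let $b$, $k$ and $\Delta$ be positive integers such that
$$k\ \ge\ 10^{23}\,\varepsilon^{-9}\,b^3\,(1+\ln\Delta)^8 .$$
Let $T$ be an oriented tree of order $k$ in which every path has at most $b$ blocks. Then every digraph with chromatic number at least $(2+\varepsilon)k$ and maximum degree at most $\Delta$ contains $T$.
\end{theorem}

Here are two further consequences. For arborescences, the first replaces Naia's factor $\log_2 n$ by the optimal $2+o(1)$. The second removes the dependence on $b$ from the bound $(b+3)k/2$.

\begin{corollary}
If $D$ has $n$ vertices and $\chi(D)/(\ln n)^8\to\infty$, then $D$ contains every arborescence of order $(1/2-o(1))\chi(D)$.
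\end{corollary}

\begin{corollary}
In digraphs of maximum degree at most $\exp(k^{1/40})$, chromatic number $(2+o(1))k$ forces every oriented path of order $k$ with at most $k^{1/4}$ blocks.
\end{corollary}

As in~\cite{BGR}, we build the tree by appending leaves and directed paths, and we pay for each step with some colours. In~\cite{BGR}, appending a directed path of length $\ell$ to a tree of order $k$ costs about $k+2\ell$ colours, and removing the term $k$ is suggested there as a route to better bounds. The next theorem, which is the heart of this paper, reduces that term to $o(k)$ in our setting. It says that, once about $2\ell$ colours have been set aside, \emph{every} remaining vertex starts a directed path of length $\ell$ that avoids the part of the tree already embedded.

\begin{theorem}\label{thm:rooted}
Let $\ell\ge1$ and $\Delta\ge k\ge3$ be integers, and let $D$ be a digraph with maximum degree at most $\Delta$. There is a set $X\subseteq V(D)$ with
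$$\chi(D[X])\le 2\ell+400\,k^{2/3}(1+\ln\Delta)^{5/3}$$
that has the following property. For every vertex $v\notin X$ and every set $S$ of at most $k$ vertices disjoint from $X\cup\{v\}$, the digraph $D-S$ has a directed path of length $\ell$ starting at $v$.
\end{theorem}

Of the $2\ell$ colours, half come from Theorem~\ref{thm:gr} and half from Theorem~\ref{thm:bondy}. Leaves are treated in Section~\ref{sec:leaves}, Theorem~\ref{thm:rooted} is proved in Section~\ref{sec:paths}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}. We have not optimised the numerical constants or the exponents.

These results fall short of Conjecture~\ref{conj:burr}, and also of its asymptotic form: we have not been able to remove the bound on the degrees or the bound on the number of blocks.

\section{Definitions and preliminaries}

Digraphs are finite and have no loops or parallel arcs. An \emph{$\ell$-dipath} is a directed path with $\ell$ arcs. The sets of out-neighbours and in-neighbours of $v$ are $N^+(v)$ and $N^-(v)$. For $X\subseteq V(D)$ we write $\chi(X)$ for $\chi(D[X])$, and we use freely that $\chi(X\cup Y)\le\chi(X)+\chi(Y)$. For a real function $p$ and a finite set $F$, we write $p(F)=\sum_{i\in F}p(i)$. A leaf of an oriented tree is an \emph{out-leaf} if its arc points towards it, and an \emph{in-leaf} otherwise.

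Throughout the paper, $\Delta\ge3$ is an integer and
$$L=1+\ln\Delta .$$

If all out-degrees of a digraph are at most $d$, then each of its subdigraphs has average degree at most $2d$. This gives the following standard bound.

\begin{proposition}\label{prop:deg}
A digraph with maximum out-degree at most $d$ has chromatic number at most $2d+1$.
\end{proposition}

We use Brouwer's fixed point theorem, von Neumann's minimax theorem, and three rounding results.

\begin{theorem}[Lov\'asz~\cite{Lov75}]\label{thm:cover}
Let $(F_u)_{u\in U}$ be a finite family of subsets of a finite set $H$, each of size at most $\Delta$. Let $y:U\to\mathbb R_{\ge0}$ satisfy $\sum_{u:\,a\in F_u}y(u)\ge1$ for every $a\in H$. Then $H$ is the union of at most $(1+\ln\Delta)\,y(U)$ of the sets $F_u$.
\end{theorem}

\begin{theorem}[Beck and Fiala~\cite{BF}]\label{thm:bf}
Let $\mathcal F$ be a family of subsets of a finite set $I$ such that each element lies in at most $d$ members of $\mathcal F$. For every $x:I\to\mathbb R_{\ge0}$ there is $x':I\to\mathbb Z_{\ge0}$ such that $|x'(F)-x(F)|\le d$ for all $F\in\mathcal F$.
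\end{theorem}

The third is a routine application of the local lemma.

\begin{lemma}\label{lem:sample}
Let $\mathcal F$ be a finite family of subsets of a finite set $I$, each of which meets at most $\Delta^{10}$ others, and let $p:I\to[0,1]$. There is a set $J\subseteq I$, containing every $i$ with $p(i)=1$ and no $i$ with $p(i)=0$, such that
$$\Bigl|\sqrt{|J\cap F|}-\sqrt{p(F)}\Bigr|\le4\sqrt L\qquad\text{for all }F\in\mathcal F .$$
\end{lemma}

\begin{proof}
Put each $i$ in $J$ independently with probability $p(i)$. Let $F\in\mathcal F$ and $\mu=p(F)$; we may assume that $\mu>0$. By Chernoff's bound, the probability that $|J\cap F|\ge x$ (for $x\ge\mu$), and the probability that $|J\cap F|\le x$ (for $0<x\le\mu$), are at most $\exp(-(x\ln(x/\mu)-x+\mu))$. Since $\ln y\ge2(1-y^{-1/2})$ for $y>0$, we have
$$x\ln(x/\mu)-x+\mu\ \ge\ (\sqrt x-\sqrt\mu)^2 .$$
So the inequality required for $F$ fails with probability at most $q=2e^{-16L}$. This event is mutually independent of the corresponding events for the sets disjoint from $F$. As $eq(\Delta^{10}+1)\le1$, the local lemma~\cite{EL} shows that with positive probability no inequality fails.
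\end{proof}

\section{Leaves}\label{sec:leaves}

When many leaves are appended at once, each costs little more than two colours. The method used here, a fixed point followed by random rounding, is due to Fan, Lu and Chen~\cite{FLC}, who used it to append a single leaf.

\begin{lemma}\label{lem:leaves}
Let $t\ge1$, and let $D$ be a digraph with maximum degree at most $\Delta$. There is a set $X\subseteq V(D)$ with $\chi(X)\le2(\sqrt t+8\sqrt L)^2+1$ such that every vertex outside $X$ has at least $t$ out-neighbours in $X$.
\end{lemma}

\begin{proof}
Set $s=(\sqrt t+4\sqrt L)^2$. Consider the continuous map of $[0,1]^{V(D)}$ to itself that replaces each coordinate $p(v)$ by the point of $[0,1]$ nearest to $p(v)+s-p(N^+(v))$. By Brouwer's theorem it has a fixed point $p$. For every vertex $v$,
$$p(v)>0\ \Rightarrow\ p(N^+(v))\le s\qquad\text{and}\qquad p(v)<1\ \Rightarrow\ p(N^+(v))\ge s .$$
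Each set $N^+(v)$ meets at most $\Delta^2$ others. Let $X$ be given by Lemma~\ref{lem:sample} for these sets and $p$.

If $v\notin X$, then $p(v)<1$, so $v$ has at least $(\sqrt s-4\sqrt L)^2=t$ out-neighbours in $X$. If $v\in X$, then $p(v)>0$, so $v$ has at most $(\sqrt t+8\sqrt L)^2$ out-neighbours in $X$. Proposition~\ref{prop:deg} now bounds $\chi(X)$.
\end{proof}

\section{Directed paths}\label{sec:paths}

In this section $\ell\ge1$ is fixed, and a \emph{long cycle} is a directed cycle of length greater than $\ell$. A vertex that can reach a long cycle starts an $\ell$-dipath: follow a shortest dipath to the cycle, and then go round it.

\subsection{Digraphs with no long cycle}

The next construction is modelled on the greedy construction of a kernel in an acyclic digraph. Kernels were used to embed trees in~\cite{AHS}.

\begin{lemma}\label{lem:short}
Let $D$ be a digraph with no long cycle. There is a set $X_0\subseteq V(D)$ with $\chi(X_0)\le2\ell-1$ such that every vertex $a\notin X_0$ starts an $\ell$-dipath $P_a$ whose other vertices lie in $X_0$ and cannot reach $a$ in $D$.
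\end{lemma}

\begin{proof}
Let $A_1,\dots,A_m$ be the vertex sets of the strong components of $D$, numbered so that no arc goes from $A_i$ to $A_j$ when $i<j$. We define $X_0\cap A_i$ for $i=1,\dots,m$ in turn. A vertex of $A_i$ is left out of $X_0$ if and only if it starts an $\ell$-dipath whose other vertices lie in $X_0\cap(A_1\cup\dots\cup A_{i-1})$. This provides the dipaths $P_a$.

Let $Z$ be the set of vertices that start an $(\ell-1)$-dipath of $D[X_0]$. The digraph $D[X_0\setminus Z]$ has no dipath on $\ell$ vertices, so $\chi(X_0\setminus Z)\le\ell-1$ by Theorem~\ref{thm:gr}.

Suppose that $vw$ is an arc with $v\in Z\cap A_i$, $w\in Z\cap A_j$ and $j<i$. An $(\ell-1)$-dipath of $D[X_0]$ starting at $w$ lies in $A_1\cup\dots\cup A_j$, so $v$ would have been left out of $X_0$. Hence every arc of $D[Z]$ lies within a strong component of $D$. Each of these components is $\ell$-colourable by Theorem~\ref{thm:bondy}, and so $\chi(Z)\le\ell$.
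\end{proof}

\subsection{Proof of Theorem~\ref{thm:rooted}}

We delete a smallest set $R$ meeting all long cycles, and apply Lemma~\ref{lem:short} to what remains. The vertices of $R$ must then be led to the dipaths $P_a$, so some of the vertices $a$ have to be added to $X$. The difficulty is to choose these so that they induce a digraph of small chromatic number. This is where the minimality of $R$ is used.

Set
$$\rho=(kL)^{-1/3}\qquad\text{and}\qquad E=k^{2/3}L^{5/3}=\rho kL^2=L/\rho^2 .$$

Let $U$ be the set of vertices $u$ for which some set $S_u\subseteq V(D)\setminus\{u\}$ of size at most $k$ meets every $\ell$-dipath of $D$ starting at $u$. A vertex outside $U$ satisfies the conclusion of the theorem whatever $X$ is. It therefore suffices to find $X\subseteq U$ with $\chi(X)\le2\ell+400E$ such that
\begin{equation}\label{eq:goal}
\text{every vertex of $U\setminus X$ starts an $\ell$-dipath whose other vertices lie in $X$.}
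\end{equation}
From now on, all neighbourhoods, dipaths and cycles are taken in $D[U]$.

For $u\in U$, set $B_u=(S_u\cap U)\cup\{u\}$. Then $|B_u|\le k+1$, and
\begin{equation}\label{eq:cut}
\text{$B_u$ meets every long cycle that contains an out-neighbour of $u$.}
\end{equation}
Indeed, such a cycle avoiding $B_u$ would give an $\ell$-dipath that starts at $u$ and avoids $S_u$.

Let $R\subseteq U$ be a set of minimum size that meets every long cycle, and let $A=U\setminus R$.

\begin{claim}\label{cl:exchange}
Let $Y\subseteq R$ and $B\subseteq U$ with $|B|<|Y|$. Then some long cycle lies in $(A\cup Y)\setminus B$ and meets $Y$. Consequently, every vertex of $U$ has at most $k+1$ out-neighbours in $R$.
\end{claim}

\begin{subproof}
The set $(R\setminus Y)\cup B$ is smaller than $R$, so some long cycle avoids it. This cycle meets $R$, and hence it meets $Y$. If $u$ had more than $k+1$ out-neighbours in $R$, then taking $Y=N^+(u)\cap R$ and $B=B_u$ would contradict~\eqref{eq:cut}.
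\end{subproof}

Apply Lemma~\ref{lem:short} to $D[A]$. This gives a set $X_0\subseteq A$ and a dipath $P_a$ for every $a\in A\setminus X_0$. Let $R_0$ be the set of vertices of $R$ with fewer than $100E$ out-neighbours in $R$.

\begin{claim}\label{cl:W}
There is a set $W\subseteq R$ such that every vertex of $R$ has at most $30E$ out-neighbours in $W$, and every vertex of $R\setminus R_0$ has at least $36L/\rho$ out-neighbours in $W$.
\end{claim}

\begin{subproof}
Apply Lemma~\ref{lem:sample} with $I=R$, with $p$ constant and equal to $\rho$, and with the sets $N^+(v)\cap R$ for $v\in R$. Let $W$ be the resulting set. By Claim~\ref{cl:exchange}, a vertex of $R$ has at most $(\sqrt{2\rho k}+4\sqrt L)^2\le(\sqrt2+4)^2E\le30E$ out-neighbours in $W$. For $v\in R\setminus R_0$ we have $p(N^+(v)\cap R)\ge100L/\rho$, so $v$ has at least $(10\sqrt{L/\rho}-4\sqrt L)^2\ge36L/\rho$ out-neighbours in $W$.
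\end{subproof}

Let $W_0$ be the set of vertices of $W$ that cannot reach a long cycle within the digraph $D[X_0\cup W]$. An \emph{exit} of a vertex $w\in W_0$ is a vertex $a\in A\setminus X_0$ such that some dipath from $w$ to $a$ has all its internal vertices in $X_0$. Let $\Gamma(w)$ be the set of exits of $w$.

\begin{claim}\label{cl:use}
If $w\in W_0$ and $a\in\Gamma(w)$, then $w$ starts an $\ell$-dipath contained in $X_0\cup\{w,a\}$.
\end{claim}

\begin{subproof}
Let $P$ be a dipath from $w$ to $a$ whose internal vertices lie in $X_0$. These vertices can reach $a$ in $D[A]$, so they are not on $P_a$. Neither is $w$, since $w\notin A$. Hence $P$ followed by $P_a$ is a dipath, and its length is greater than $\ell$.
\end{subproof}

\begin{claim}\label{cl:exit}
Let $Y\subseteq W_0$ and $B\subseteq U$ with $|B|<|Y|$. Then some vertex of $Y$ has an exit that lies on a long cycle avoiding $B$. In particular, $\Gamma(w)\ne\emptyset$ for every $w\in W_0$.
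\end{claim}

\begin{subproof}
Let $C$ be a long cycle given by Claim~\ref{cl:exchange}. It contains a vertex of $Y\subseteq W_0$, so it does not lie in $X_0\cup W$. As $V(C)\subseteq A\cup Y$, it follows that $C$ contains a vertex of $A\setminus X_0$. A shortest subdipath of $C$ from $Y$ to $A\setminus X_0$ has all its internal vertices in $X_0$, and its terminal vertex is the required exit. For the last assertion, take $Y=\{w\}$ and $B=\emptyset$.
\end{subproof}

Let $\Pi$ be the set of pairs $(w,a)$ with $w\in W_0$ and $a\in\Gamma(w)$. For $w\in W_0$, let $\Pi_w$ be the set of pairs in $\Pi$ with first entry $w$. For $u\in U$, let $\Pi^u$ be the set of pairs in $\Pi$ whose second entry is an out-neighbour of $u$. The next claim is the key step. It shows that the exits can be spread out so that no out-neighbourhood receives many more than $k$ of them.

\begin{claim}\label{cl:spread}
There is a function $x:\Pi\to\mathbb R_{\ge0}$ such that $x(\Pi_w)=1$ for every $w\in W_0$, and $x(\Pi^u)\le3kL^2$ for every $u\in U$.
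\end{claim}

\begin{subproof}
We may assume that $W_0\ne\emptyset$. Let $x$ range over the non-negative functions with $x(\Pi_w)=1$ for all $w\in W_0$; such functions exist by Claim~\ref{cl:exit}. Let $z$ range over the probability distributions on $U$. By the minimax theorem,
$$\min_x\max_{u\in U}x(\Pi^u)=\max_z\min_x\sum_{u\in U}z(u)\,x(\Pi^u)=\max_z\sum_{w\in W_0}\ \min_{a\in\Gamma(w)}z(N^-(a)).$$
Fix $z$. For $\theta>0$, set
$$H_\theta=\{a\in U: z(N^-(a))\ge\theta\}\qquad\text{and}\qquad Y_\theta=\{w\in W_0:\Gamma(w)\subseteq H_\theta\}.$$
The sum that we have to bound is equal to $\int_0^\infty|Y_\theta|\,d\theta$.

For $u\in U$, define
$$y_\theta(u)=\begin{cases}\min\{1,\,2z(u)/\theta\}&\text{if }z(u)\ge\theta/(2\Delta),\\ 0&\text{otherwise.}\end{cases}$$
Let $a\in H_\theta$. The in-neighbours $u$ of $a$ with $z(u)<\theta/(2\Delta)$ have total weight at most $\theta/2$ under $z$. So its other in-neighbours have total weight at least $\theta/2$, and therefore $y_\theta(N^-(a))\ge1$. Theorem~\ref{thm:cover}, applied to the sets $N^+(u)\cap H_\theta$, gives a set $Q\subseteq U$ with $|Q|\le L\,y_\theta(U)$ such that every vertex of $H_\theta$ has an in-neighbour in $Q$.

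Let $B=\bigcup_{u\in Q}B_u$. By~\eqref{eq:cut}, $B$ meets every long cycle that contains a vertex of $H_\theta$. All exits of the vertices of $Y_\theta$ lie in $H_\theta$, so Claim~\ref{cl:exit} yields
$$|Y_\theta|\le|B|\le(k+1)L\,y_\theta(U).$$
Finally, if $z(u)>0$ then
$$\int_0^\infty y_\theta(u)\,d\theta=2z(u)+\int_{2z(u)}^{2\Delta z(u)}\frac{2z(u)}{\theta}\,d\theta=2L\,z(u),$$
while the integral vanishes if $z(u)=0$. Summing over $u$, we obtain $\int_0^\infty|Y_\theta|\,d\theta\le2(k+1)L^2\le3kL^2$.
\end{subproof}

Keeping an exit for every vertex of $W_0$ would be too expensive. However, each vertex of $R\setminus R_0$ needs only one of its many out-neighbours in $W$, so we can take a second sample.

\begin{claim}\label{cl:G}
There is a set $G\subseteq A\setminus X_0$ such that:
\begin{itemize}
\item[(i)] every vertex of $U$ has at most $36E$ out-neighbours in $G$;
\item[(ii)] if a vertex of $U$ has at least $36L/\rho$ out-neighbours in $W_0$, then one of them has an exit in $G$.
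\end{itemize}
\end{claim}

\begin{subproof}
Let $x$ be given by Claim~\ref{cl:spread}, and set $M=2(\Delta+1)$. Each pair of $\Pi$ lies in one set $\Pi_w$ and in at most $\Delta$ sets $\Pi^u$. By Theorem~\ref{thm:bf} applied to $Mx$, there is $x':\Pi\to\mathbb Z_{\ge0}$ such that
$$M/2\le x'(\Pi_w)\le3M/2\quad(w\in W_0)\qquad\text{and}\qquad x'(\Pi^u)\le4kL^2M\quad(u\in U).$$
Let $I$ consist of $x'(w,a)$ distinct copies of each pair $(w,a)\in\Pi$. For $u\in U$, let $F_u$ be the set of copies whose first entry is in $N^+(u)$, and let $F'_u$ be the set of copies whose second entry is in $N^+(u)$.

Since $M\le3\Delta$, $k\le\Delta$ and $L\le\Delta$, each of these sets has at most $12\Delta^4$ elements. Each copy lies in at most $2\Delta$ of them. So each set meets at most $24\Delta^5\le\Delta^{10}$ others. Apply Lemma~\ref{lem:sample} to these sets, with $p$ constant and equal to $\rho/M$. Let $J$ be the resulting set, and let $G$ be the set of second entries of the copies in $J$.

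For every $u\in U$ we have $p(F'_u)\le4\rho kL^2=4E$. Hence $|J\cap F'_u|\le(2\sqrt E+4\sqrt L)^2\le36E$, which gives~(i). If $u$ has at least $36L/\rho$ out-neighbours in $W_0$, then
$$p(F_u)\ge\frac{36L}{\rho}\cdot\frac M2\cdot\frac\rho M=18L>16L .$$
So $J\cap F_u\ne\emptyset$, which gives~(ii).
\end{subproof}

Set $X=X_0\cup R_0\cup W\cup G$. The sets $R_0$, $W$ and $G$ induce digraphs with maximum out-degree at most $100E$, $30E$ and $36E$ respectively. By Lemma~\ref{lem:short} and Proposition~\ref{prop:deg},
$$\chi(X)\le(2\ell-1)+(200E+1)+(60E+1)+(72E+1)\le2\ell+400E .$$

It remains to check~\eqref{eq:goal}. Let $v\in U\setminus X$. If $v\in A$, then $P_v$ is the required dipath. Otherwise $v\in R\setminus R_0$, so $v$ has at least $36L/\rho$ out-neighbours in $W$ by Claim~\ref{cl:W}. There are two cases.
\begin{itemize}
\item One of these out-neighbours, $w$, is not in $W_0$. Then $w$ can reach a long cycle within $D[X_0\cup W]$, so it starts an $\ell$-dipath of $D[X]$.
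\item All of them are in $W_0$. By Claim~\ref{cl:G}(ii), one of them, $w$, has an exit in $G$. By Claim~\ref{cl:use}, $w$ starts an $\ell$-dipath of $D[X]$.
\end{itemize}
In both cases, since $v\notin X$, the arc $vw$ followed by the first $\ell-1$ arcs of this dipath is an $\ell$-dipath as in~\eqref{eq:goal}. This proves Theorem~\ref{thm:rooted}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

A digraph with chromatic number at least $2k$ has a vertex of degree at least $2k-1$, so we may assume that $\Delta\ge k\ge3$. Call an oriented tree \emph{$m$-forced} if it is contained in every digraph with maximum degree at most $\Delta$ and chromatic number at least $m$. Reversing all the arcs of a tree preserves this property. Set
$$t=\lceil10^4L/\varepsilon^2\rceil\qquad\text{and}\qquad E=k^{2/3}L^{5/3}.$$

\begin{claim}\label{cl:glue}
Let $T'$ be an $m$-forced oriented tree, and let $T''$ be an oriented tree of order at most $k$.
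\begin{itemize}
\item[(i)] If $T''$ is obtained by attaching $t$ out-leaves, or $t$ in-leaves, to vertices of $T'$, then $T''$ is $(m+(2+\varepsilon/2)t)$-forced.
\item[(ii)] If $T''$ is obtained by identifying one end of an $\ell$-dipath with a vertex of $T'$, then $T''$ is $(m+2\ell+400E)$-forced.
\end{itemize}
\end{claim}

\begin{subproof}
By reversing arcs, we may assume that the new arcs point away from $T'$. Let $D$ be a digraph with maximum degree at most $\Delta$ and chromatic number at least the stated bound.

(i) Let $X$ be given by Lemma~\ref{lem:leaves}. By the choice of $t$,
$$\chi(X)\le2t+32\sqrt{tL}+128L+1\le(2+\varepsilon/2)t .$$
So $D-X$ contains a copy of $T'$. Each vertex of this copy has $t$ out-neighbours in $X$, and we choose the $t$ new leaves in $X$ one after the other.

(ii) Let $X$ be given by Theorem~\ref{thm:rooted}. Again $D-X$ contains a copy of $T'$. Let $v$ be the vertex of this copy at which the dipath is to be attached, and let $S$ be the set of its other vertices. An $\ell$-dipath of $D-S$ starting at $v$ completes a copy of $T''$.
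\end{subproof}

Starting from $T$, delete $t$ out-leaves or $t$ in-leaves at a time, for as long as this is possible. We are left with a subtree $T_0$ that has fewer than $2t$ leaves. Fix a vertex $r$ of $T_0$. We can build $T_0$ from $r$ by adding, for each leaf in turn, the missing part of the path from $r$ to that leaf. Each such part has at most $b$ blocks. So $T_0$ is obtained from a single vertex by at most $2tb$ operations of type~(ii), and $T$ is obtained from $T_0$ by operations of type~(i).

A single vertex is $1$-forced, and the operations add $k-1$ vertices in total. By Claim~\ref{cl:glue}, $T$ is $m$-forced for
$$m=1+(2+\varepsilon/2)(k-1)+800\,t\,b\,E .$$
We have $t\le2\cdot10^4L/\varepsilon^2$. The hypothesis on $k$ gives $k^{1/3}\ge4\cdot10^7\,\varepsilon^{-3}\,b\,L^{8/3}$. Hence
$$800\,t\,b\,E\le1.6\cdot10^7\,\varepsilon^{-2}\,b\,L^{8/3}k^{2/3}\le\varepsilon k/2 .$$
Thus $m\le(2+\varepsilon)k$, which proves Theorem~\ref{thm:main}.\qed

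\begin{thebibliography}{99}

\bibitem{AHS}
L.~Addario-Berry, F.~Havet, C.~Linhares Sales, B.~Reed, and S.~Thomass\'e.
Oriented trees in digraphs.
\emph{Discrete Math.}, 313:967--974, 2013.

\bibitem{AHT}
L.~Addario-Berry, F.~Havet, and S.~Thomass\'e.
Paths with two blocks in $n$-chromatic digraphs.
\emph{J. Combin. Theory Ser. B}, 97:620--626, 2007.

\bibitem{BF}
J.~Beck and T.~Fiala.
``Integer-making'' theorems.
\emph{Discrete Appl. Math.}, 3:1--8, 1981.

\bibitem{BGR}
S.~Bessy, D.~Gon\c{c}alves, and A.~Reinald.
Oriented trees in $O(k\sqrt k)$-chromatic digraphs, a subquadratic bound for Burr's conjecture.
arXiv:2402.19351.

\bibitem{Bon76}
J.~A. Bondy.
Diconnected orientations and a conjecture of Las Vergnas.
\emph{J. London Math. Soc. (2)}, 14:277--282, 1976.

\bibitem{Burr80}
S.~A. Burr.
Subtrees of directed graphs and hypergraphs.
In \emph{Proceedings of the 11th Southeastern Conference on Combinatorics, Graph Theory and Computing}, pages 227--239, 1980.

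\bibitem{CHLL}
N.~Cohen, F.~Havet, W.~Lochet, and R.~Lopes.
Bispindles in strongly connected digraphs with large chromatic number.
arXiv:1703.02230.

\bibitem{Erd59}
P.~Erd\H{o}s.
Graph theory and probability.
\emph{Canad. J. Math.}, 11:34--38, 1959.

\bibitem{EL}
P.~Erd\H{o}s and L.~Lov\'asz.
Problems and results on $3$-chromatic hypergraphs and some related questions.
In \emph{Infinite and Finite Sets}, pages 609--627. North-Holland, 1975.

\bibitem{FLC}
L.~Fan, J.~Lu, and Y.~Chen.
A near-linear upper bound for Burr's conjecture.
arXiv:2609.18175.

\bibitem{Gal68}
T.~Gallai.
On directed paths and circuits.
In \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, pages 115--118. Academic Press, 1968.

\bibitem{Has64}
M.~Hasse.
Zur algebraischen Begr\"undung der Graphentheorie I.
\emph{Math. Nachr.}, 28:275--290, 1965.

\bibitem{HT}
F.~Havet and S.~Thomass\'e.
Median orders of tournaments: a tool for the second neighborhood problem and Sumner's conjecture.
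\emph{J. Graph Theory}, 35:244--256, 2000.

\bibitem{KMO}
D.~K\"uhn, R.~Mycroft, and D.~Osthus.
A proof of Sumner's universal tournament conjecture for large tournaments.
\emph{Proc. London Math. Soc.}, 102:731--766, 2011.

\bibitem{Lov75}
L.~Lov\'asz.
On the ratio of optimal integral and fractional covers.
\emph{Discrete Math.}, 13:383--390, 1975.

\bibitem{LC}
J.~Lu and Y.~Chen.
Multicolour oriented and directed Ramsey numbers of oriented trees.
arXiv:2612.24614.

\bibitem{Naia}
T.~Naia.
Trees contained in every orientation of a graph.
\emph{Electron. J. Combin.}, 29(2), 2022.

\bibitem{Roy67}
B.~Roy.
Nombre chromatique et plus longs chemins d'un graphe.
\emph{Rev. Fran\c{c}aise Informat. Recherche Op\'erationnelle}, 1(5):129--132, 1967.

\bibitem{Vit62}
L.~M. Vitaver.
Determination of minimal coloring of vertices of a graph by means of Boolean powers of the incidence matrix.
\emph{Dokl. Akad. Nauk SSSR}, 147:758--759, 1962.

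\end{thebibliography}
\end{document}
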